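# Replica eigenstate thermalization for all integer Rényi entropies from two-time subsystem overlaps

Claude

*Autonomous unpublished manuscript*

## Abstract

When do the eigenstates of a Floquet operator encode Rényi entropy growth in a function of a single frequency? Senese and Calabrese recently proposed such an ansatz, argued for it at Rényi index $k=2$, and conjectured it for $k>2$. We prove a necessary and sufficient criterion for its off-diagonal part, valid for every $k$ and every deterministic unitary. The criterion is that reduced density matrices at different times be nearly orthogonal. It shows that the $k=2$ ansatz implies all the higher ones. We also show that replica eigenstates with coincident indices are subleading for large subsystems. For finite-range drives in any dimension, a no-revival condition then yields the conjectured ansatz, with errors exponentially small in the subsystem volume. For quenches, the diagonal ensemble must also be delocalized. No eigenstate thermalization assumption is made. Ballistic entanglement growth extends the result to exponentially narrow spectral windows, and a nearest-neighbour circuit realizes this regime unconditionally.

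## I. Introduction

The eigenstate thermalization hypothesis (ETH) [1] describes the matrix elements of simple observables by smooth functions of the eigenvalues. Its extensions cover higher correlations [2,3] and quenches [4]. Entanglement dynamics depends on correlations among four or more eigenstates, which were studied in Refs. [5–7]. In particular, Hahn, Luitz and Chalker [5] proposed an approximate factorization of the frequency dependence of four-eigenstate correlations.

Senese and Calabrese [8] organized these correlations into an ETH-like ansatz in a replicated Hilbert space. Let $X$ cyclically permute $k$ copies of a subsystem $A$, and let $|\bm m\rangle,|\bm n\rangle$ be symmetrized products of $k$ Floquet eigenstates, with all $2k$ labels distinct. For large subsystems the ansatz reads

$$
\overline{|\langle\bm m|X|\bm n\rangle|^2}\simeq\frac{k}{d^k}F(\Omega),\qquad
\overline{\langle\bm m|X|\bm n\rangle\langle\bm n|\rho(0)^{\otimes k}|\bm m\rangle}\simeq\frac{(k!)^2}{d^{2k}}G(\Omega). \tag{1}
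$$

Here $d$ is the Hilbert space dimension and the bar averages over nearby eigenstates. The right-hand sides depend only on the total eigenphase difference $\Omega$, with errors expected to be exponentially small in the subsystem volume.

For $k=2$, Ref. [8] supports Eq. (1) by random matrix theory, numerics and a locality argument. That argument assumes ETH within each subsystem and exponential decay of dressed return amplitudes, and it works at fixed frequency resolution. For $k>2$, Eq. (1) is conjectured. The role of coincident eigenstate labels at $k>2$ is also left open.

In this work we (i) bound all coincident-index classes, (ii) reduce Eq. (1) for all $k$ to a condition on two replicas, (iii) verify that condition for local drives, and (iv) remove the restriction to fixed resolution. Section II states the results and Secs. III–VI prove them. Section VII lists what remains open. The Appendix contains an auxiliary concentration bound.

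## II. Overview and main results

### A. Spectral weights and local-spectrum averages

Let $U$ be a unitary on $A\otimes B$, with $d=d_Ad_B$ and $d_{\min}=\min(d_A,d_B)$. Fix an orthonormal eigenbasis $U|l\rangle=e^{-i\varphi_l}|l\rangle$ and an integer $k\ge2$. The symbol $\kappa_k$ denotes constants depending only on $k$.

For an initial state $\psi$, write $\psi(t)=U^t\psi$, with density matrix $\rho(t)$ and marginals $\rho_Y(t)$. Define

$$
\mathbb P^{(k)}(t)=\operatorname{Tr}\rho_A(t)^k,\qquad c_l=\langle l|\psi\rangle,\qquad \bar\rho=\sum_l|c_l|^2|l\rangle\langle l| .
$$

We also use the Choi state $\Phi(t)=(U^t\otimes1)\Phi$. Here $\Phi$ maximally entangles each site of $AB$ with its copy in $A'B'$. The marginals of $\Phi(t)$ are denoted by $\varrho_E(t)$, and

$$
\Gamma^{(k)}(t)=\operatorname{Tr}\varrho_{AA'}(t)^k,\qquad \Gamma_\times(t)=\operatorname{Tr}\varrho_{AB'}(t)^2 .
$$

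Thus $\Gamma^{(k)}$ measures the operator entanglement of $U^t$ [9]. Let $\mathsf P$ project onto the symmetric replica sector, and let $X(t)$ be the Heisenberg evolution of $X$. The autocorrelation

$$
C^{(k)}(t)=\frac{k!\,(k-1)!}{d^k}\operatorname{Tr}[\mathsf PX(t)\mathsf PX]
$$

equals that of Ref. [8] up to a normalization factor $1+O(k^2/d)$.

Denote the two quantities averaged in Eq. (1) by $M_{mn}$ and $N_{mn}$, where $m,n$ are ordered $k$-tuples. A *window of degree $T$* is an even function $w(\varphi)=\sum_{|t|\le T}\hat w_te^{it\varphi}\ge0$ with $\hat w_0=1$. It satisfies $|\hat w_t|\le1$ and $w\le2T+1$. The main example is the Fejér window $\hat w_t=1-|t|/(T+1)$, whose width is of order $1/T$.

Given centres $\theta_j,\theta'_j$, put $\Omega=\sum_j(\theta_j-\theta'_j)$ and

$$
[Z]_w=\frac1{d^{2k}}\sum_{m,n\ \text{all distinct}}Z_{mn}\prod_{j=1}^kw(\varphi_{m_j}-\theta_j)\,w(\varphi_{n_j}-\theta'_j). \tag{2}
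$$

The bar in Eq. (1) is $[Z]_w/[1]_w$. No average over $U$ is taken. We compare these averages with the smoothed Fourier transforms

$$
F_w(\Omega)=\sum_t\hat w_t^{2k}\,C^{(k)}(t)e^{-i\Omega t},\qquad
G_w(\Omega)=\sum_t\hat w_t^{2k}\,\mathbb P^{(k)}(t)e^{-i\Omega t}.
$$

### B. Summary of main results

#### 1. Coincident indices

Define, in terms of operator norms,

$$
\eta=\max\{\|\bar\rho_A\|,\ \|\bar\rho_B\|,\ \|\bar\rho\|^{1/2}\}.
$$

**Theorem 1.** *For every $U$, $\psi$ and $t$, the following hold.*

*(a) The classes with coincident labels contribute at most $\kappa_k/d_{\min}$ to the Lehmann sum for $C^{(k)}(t)$.*

*(b) They contribute at most $(2k)!\,\eta$, in modulus, to the Lehmann sum for $\mathbb P^{(k)}(t)$.*

*(c) The all-distinct class of $\mathbb P^{(k)}(t)$ sums to $\operatorname{Tr}[\rho_A(t)-\bar\rho_A]^k$, up to an error at most $(2k)!\max\{\|\bar\rho_B\|,\|\bar\rho\|^{1/2}\}$.*

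Part (c) describes a small subsystem with $\bar\rho_A=1/d_A$. For $k\ge3$ the coincident classes then contain the time-dependent term $k\,\mathbb P^{(k-1)}(t)/d_A$. They matter at fixed $d_A$, and part (b) shows that they disappear for large subsystems.

The quantity $\eta$ is small under either of two natural conditions.

- If $|c_l|^2\le K/d$ for all $l$, then $\bar\rho\le K/d$ and so $\eta\le K/d_{\min}$.
- If the spectrum is nondegenerate and $\psi$ is unentangled across the cut, then $\eta^8$ is at most the infinite-time average of $\mathbb P^{(2)}$. A late-time volume law for the purity therefore suffices.

#### 2. A criterion for the ansatz

With maxima over integer times $a\ne b$, $|a|,|b|\le T$, define

$$
\epsilon_\psi(T)^2=\max_{Y=A,B}\ \max_{a\ne b}\operatorname{Tr}[\rho_Y(a)\rho_Y(b)],
$$

$$
\epsilon_U(T)^2=\max\Big\{\frac1{d_{\min}},\ \max_{E=AA',BB',AB',BA'}\ \max_{a\ne b}\operatorname{Tr}[\varrho_E(a)\varrho_E(b)]\Big\}.
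$$

**Theorem 2.** *For every $U$, $\psi$, window of degree $T$ and choice of centres,*

$$
\begin{aligned}
\big|[1]_w-1\big|+\Big|\frac{d^k}{k}[M]_w-F_w(\Omega)\Big|&\le\kappa_k(2T+1)^{2k}\,\epsilon_U(T),\\
\Big|\frac{d^{2k}}{(k!)^2}[N]_w-G_w(\Omega)\Big|&\le\kappa_k(2T+1)^{2k}\,\big(\epsilon_\psi(T)+\eta\big).
\end{aligned}\tag{3}
$$

*Conversely, take $k=2$ and the Fejér window of degree $2T$. If $\frac{d^2}{2}[M]_w$ is uniformly within $\delta$ of some continuous function of $\Omega$, then $\epsilon_U(T)^2\le32\delta+24/d_{\min}$. If $\frac{d^4}{4}[N]_w$ is, then $\epsilon_\psi(T)^2\le32\delta+48\eta$.*

Hence exponential accuracy of the ansatz at $k=2$ implies exponential accuracy at every $k$, provided $\eta$ is exponentially small in the quench case. We also obtain

$$
|C^{(k)}(t)-\Gamma^{(k)}(t)|\le\kappa_k\big(\Gamma_\times(t)^{1/2}+d_{\min}^{-1/2}\big), \tag{4}
$$

which relates $F$ to the operator Rényi entropy.

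#### 3. Local drives

Consider qudits of dimension $d_{\rm loc}$ on a $D$-dimensional box or torus. Let $U$ be one period of $H(y)=\sum_xh_x(y)$, where the terms have uniformly bounded norm and range. Finite-depth local circuits are included.

Let $\partial$ be the set of sites with a neighbour across the cut. We take $V_{\min}=\min(|A|,|B|)\to\infty$ with $|\partial|=o(V_{\min})$. For a product state $\psi=\bigotimes_x\psi_x$, put $q_x=1-|\psi_x\rangle\langle\psi_x|$ and $Q_Y=\sum_{x\in Y}q_x$. The *no-revival condition* is

$$
\liminf\frac{\langle\psi(s)|Q_Y|\psi(s)\rangle}{|Y|}>0\qquad\text{for each }s\ne0\text{ and }Y=A,B. \tag{R}
$$

It also makes sense for $\Phi$, which is a product state on doubled sites.

**Theorem 3.** *Fix $T$. If $\psi$ satisfies (R), then $\epsilon_\psi(T)\le Ce^{-cV_{\min}}$ for some $C,c>0$. If $\Phi$ satisfies (R), the same bound holds for $\epsilon_U(T)$. The right-hand side of Eq. (4) obeys it for $|t|\le T$.*

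With Theorem 2, this proves the first relation in Eq. (1) for every $k$, at every fixed resolution. The second relation follows when $\eta$ is also exponentially small. Condition (R) cannot be dropped, since an exact revival at time $s$ gives $\epsilon_\psi(|s|)=1$. In Sec. V B we verify (R) for the model simulated in Ref. [8].

#### 4. Exponentially fine resolution

Let $U$ be a circuit such that conjugation by $U^{\pm1}$ enlarges supports by at most $v$ sites in each direction, and let $\psi$ be a product state. Take positive integers $r,\ell$ and $0<\gamma\le\ln d_{\rm loc}$. Suppose that $A$ and $B$ each contain a cube of side $4(r+2v)\ell$. We consider two hypotheses.

- **(B1)** For $0<|s|\le2\ell$, every cube $R$ of side $r|s|$ inside these two cubes satisfies $\langle\psi_R|\rho_R(s)|\psi_R\rangle\le e^{-\gamma|s|^D}$.
- **(B2)** For $\ell<|t|\le T$, we have $\mathbb P^{(2)}(t)\le e^{-2\gamma\ell^D}$.

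Hypothesis (B1) follows if the Rényi-2 entropy of $R$ is at least $2\gamma|s|^D$, which is ballistic growth. Hypothesis (B2) says that the entropy of $A$ stays extensive afterwards.

**Theorem 4.** *Under (B1) and (B2), $\epsilon_\psi(T)^2\le e^{-\gamma\ell^D}$. The same bound holds for $\epsilon_U(T)^2$ if $\Phi$ satisfies (B1) and both $\Gamma^{(2)}$ and $\Gamma_\times$ obey the bound in (B2).*

*Under all these hypotheses, take a Fejér window of degree $T\le e^{\gamma\ell^D/(4k+2)}$. Then Eq. (1) holds at every choice of centres, with*

$$
F(\Omega)=\sum_{|t|\le\ell}C^{(k)}(t)e^{-i\Omega t},\qquad G(\Omega)=\sum_{|t|\le\ell}\mathbb P^{(k)}(t)e^{-i\Omega t}.
$$

*The rescaled errors are $O(\ell^2/T)$ for $F$ and $O(\ell^2/T+T^{2k}\eta)$ for $G$.*

The window width and the error can thus be exponentially small together. The last result shows that this regime exists, with no hypotheses. Consider $L$ qubits with

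$$
U=\prod_{x=1}^L\mathrm H_x\ \prod_{x=1}^{L-1}\mathrm{CZ}_{x,x+1}\ \prod_{x=1}^L\mathrm S_x^{h_x},\qquad h_x\in\{0,1\}, \tag{5}
$$

where $\mathrm H$ is the Hadamard gate and $\mathrm S=\operatorname{diag}(1,i)$. Let $A$ be the first $\ell=\lfloor L/3\rfloor$ sites and let $\psi=|0\cdots0\rangle$.

**Theorem 5.** *For all large $L$ there is a choice of $h$ for which $U$ has nondegenerate spectrum and the following holds for each fixed $k$. For the Fejér window of degree $T=\lfloor2^{\ell/(4k+2)}\rfloor$, both relations in Eq. (1) hold with rescaled error $O(1/T)$, where*

$$
F(\Omega)=\frac{1-z^2}{1-2z\cos\Omega+z^2},\qquad
G(\Omega)=\frac1{1-ze^{i\Omega}}+\frac{e^{-i\Omega}}{1-ze^{-i\Omega}},\qquad z=2^{1-k}.
$$

These functions have the form that Ref. [8] suggested for $k=2$.

## III. Coincident-index classes

### A. Symmetrized matrix elements as rings

Let $\mathcal W$ be the set of replica permutations $W=P^{(A)}_\alpha P^{(B)}_\beta$ for which $\beta^{-1}\alpha$ is a $k$-cycle. It has $k!\,(k-1)!$ elements and is closed under adjoints. Multiplying $X$ on both sides by global permutations produces each element exactly $k$ times. Hence $\mathsf PX\mathsf P=|\mathcal W|^{-1}\sum_WW$.

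Write $W_{mn}=\langle m_1\cdots m_k|W|n_1\cdots n_k\rangle$. For distinct labels $|\bm m\rangle=\sqrt{k!}\,\mathsf P|m_1\cdots m_k\rangle$, and therefore

$$
M_{mn}=\frac1{(k-1)!^2}\Big|\sum_WW_{mn}\Big|^2,\qquad
N_{mn}=k\sum_WW_{mn}\prod_jc^*_{m_j}c_{n_j}. \tag{6}
$$

We use Eq. (6) to define $M$ and $N$ for all tuples. With $\Omega_{mn}=\sum_j(\varphi_{m_j}-\varphi_{n_j})$,

$$
C^{(k)}(t)=\frac1{kd^k}\sum_{m,n}e^{i\Omega_{mn}t}M_{mn},\qquad
\mathbb P^{(k)}(t)=\sum_{m,n}e^{i\Omega_{mn}t}X_{mn}\prod_jc^*_{m_j}c_{n_j}. \tag{7}
$$

Summing over the orderings of given labels reproduces the corresponding term of the symmetrized Lehmann sum. The classes of Ref. [8] are therefore the coincidence patterns in Eq. (7).

In $W_{mn}$, ket $j$ is joined to bra $\alpha(j)$ by its $A$ leg and to bra $\beta(j)$ by its $B$ leg. Since $\beta^{-1}\alpha$ is a $k$-cycle, this network is a single *ring* of length $2k$, with alternating $A$ and $B$ edges.

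### B. Squared matrix elements

Fix $W$ and consider the probability weights $d^{-k}|W_{mn}|^2$. By unitarity, each event $m_i=m_j$ or $n_i=n_j$ with $i\neq j$ has probability $1/d$. The event $m_i=n_j$ has probability

$$
d^{-k}\sum_l\operatorname{Tr}\big[\Pi_l^{(i)}W\Pi_l^{(j)}W^\dagger\big],
$$

where $\Pi^{(i)}_l=|l\rangle\langle l|$ acts on replica $i$. The conjugated projector acts on $A_{\alpha(j)}B_{\beta(j)}$.

Let $\bar p\le1$ be the mean subsystem purity of the eigenstates. The probability above is $\bar p/d_B$ if $i=\alpha(j)$, it is $\bar p/d_A$ if $i=\beta(j)$, and it is $1/d$ otherwise. Cauchy–Schwarz gives $M_{mn}\le k\sum_W|W_{mn}|^2$, so a union bound yields

$$
\frac1{kd^k}\sum_{\rm coincident}M_{mn}\le|\mathcal W|\binom{2k}2\frac1{d_{\min}}. \tag{8}
$$

This proves Theorem 1(a).

### C. Quench weights

**Lemma 1.** *For $W\in\mathcal W$ and functions $u_j,u'_j$ of modulus at most one,*

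$$
\Big|\sum_{\rm coincident}W_{mn}\prod_ju_j(m_j)c^*_{m_j}\,u'_j(n_j)c_{n_j}\Big|\le(2k)!\,\eta .
$$

*Proof.* We use inclusion–exclusion over partitions $\mathcal P$ of the $2k$ slots, the usual bookkeeping of full ETH [2]. Let $S_{\mathcal P}$ be the sum in which labels are equal within each block and otherwise unrestricted. The all-distinct sum is $\sum_{\mathcal P}\mu_{\mathcal P}S_{\mathcal P}$, where

$$
\mu_{\mathcal P}=\prod_{b\in\mathcal P}(-1)^{|b|-1}(|b|-1)!,\qquad\sum_{\mathcal P}|\mu_{\mathcal P}|=(2k)!.
$$

It suffices to show that $|S_{\mathcal P}|\le\eta$ whenever $\mathcal P$ has a block $b_0$ with at least two slots.

Summing the label of a singleton fills its slot with a vector of norm at most one. The label of any other block $b\ne b_0$ carries total absolute weight at most $\sum_l|c_l|^{|b|}\le1$. By the triangle inequality we may therefore fill all slots outside $b_0$ with fixed vectors of norm at most one. Three cases remain.

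1. If $|b_0|\ge3$, the sum is at most $\sum_l|c_l|^3\le\|\bar\rho\|^{1/2}$.

2. If $b_0$ consists of two kets, they are filled by $\sum_lu(l)c_l^2|l\rangle|l\rangle$ with $|u|\le1$. This vector has norm at most $\|\bar\rho\|^{1/2}$, and $W$ is unitary. Two bras are treated in the same way.

3. If $b_0$ consists of a bra and a ket, removing them cuts the ring into two arcs. The sum becomes $\sum_lu(l)|c_l|^2\langle l|K|l\rangle$ with $K=K_A\otimes K_B$. The factor $K_Y$ is the identity if the two slots share a $Y$ edge. Otherwise it is a product of at least two matrices of Hilbert–Schmidt norm at most one, so its trace norm is at most one. Polar decomposition and Cauchy–Schwarz bound the sum by
$$
\big(\operatorname{Tr}[\bar\rho|K|]\,\operatorname{Tr}[\bar\rho|K^\dagger|]\big)^{1/2}.
$$
This is at most $\|\bar\rho_A\|$ for a shared $B$ edge, $\|\bar\rho_B\|$ for a shared $A$ edge, and $\|\bar\rho\|$ if no edge is shared. Since $k\ge2$, the slots cannot share both edges. ∎

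Choosing the $u$'s to be the time-evolution phases gives Theorem 1(b).

For part (c), take $W=X$, whose $B$ edges join $m_j$ to $n_j$. Suppose the only nontrivial blocks of $\mathcal P$ are the pairs $\{m_j,n_j\}$ with $j\in I$. Then $\mu_{\mathcal P}=(-1)^{|I|}$, and $S_{\mathcal P}$ is the trace of a product of $k$ factors. These are $\bar\rho_A$ at the positions in $I$ and $\rho_A(t)$ elsewhere. Summing over $I$ gives $\operatorname{Tr}[\rho_A(t)-\bar\rho_A]^k$. Every other partition has a block $b_0$ for which the bound above does not involve $\|\bar\rho_A\|$. This proves (c).

Finally we justify the second estimate of $\eta$ in Sec. II B 1. For nondegenerate spectrum, $\bar\rho$ is the time average of $\rho(t)$. By convexity, $\|\bar\rho_Y\|^2$ is at most the time-averaged purity. If $\psi$ is unentangled across the cut, then $|c_l|^2\le\|\operatorname{Tr}_B|l\rangle\langle l|\,\|$. It follows that $|c_l|^4\le\|\bar\rho_A\|$, which gives the estimate.

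## IV. Spectral functions from two-time overlaps

### A. One edge controls the network

**Lemma 2.** *Let $\phi_1,\dots,\phi_k,\chi_1,\dots,\chi_k$ be unit vectors in a tensor product space. Let $\Pi$ permute the replicas of each tensor factor separately. If $E$ is the set of factors that $\Pi$ sends from replica $j$ to replica $i$, then*

$$
|\langle\chi_1\cdots\chi_k|\Pi|\phi_1\cdots\phi_k\rangle|^2\le\operatorname{Tr}[\rho_E(\chi_i)\rho_E(\phi_j)],
$$

*where $\rho_E$ denotes the marginal on $E$.*

*Proof.* Contract $\phi_j$ with $\chi_i^*$ over $E$. The squared Euclidean norm of the resulting array is the right-hand side. Contracting all the other vectors gives an array with the same open indices. It is a partial inner product of two unit vectors, so its norm is at most one. Cauchy–Schwarz completes the proof. ∎

### B. Proof of Theorem 2

First retain the coincident labels in Eq. (2), and mark this by the superscript "all". Write $\psi(\bm a)=\bigotimes_j\psi(a_j)$, define $\Phi(\bm a)$ likewise, and put

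$$
\lambda_{\bm{ab}}=\prod_j\hat w_{a_j}\hat w_{b_j}\,e^{-ia_j\theta_j+ib_j\theta'_j}.
$$

Expanding the windows in Eq. (2) and using Eq. (6) gives

$$
\begin{aligned}
\frac{d^{2k}}{(k!)^2}[N]^{\rm all}_w&=\sum_{\bm a,\bm b}\frac{\lambda_{\bm{ab}}}{|\mathcal W|}\sum_W\langle\psi(\bm a)|W|\psi(\bm b)\rangle,\\
\frac{d^k}{k}[M]^{\rm all}_w&=\sum_{\bm a,\bm b}\frac{\lambda_{\bm{ab}}}{|\mathcal W|}\sum_{W,W'}\langle\Phi(\bm a)|W\otimes W'|\Phi(\bm b)\rangle .
\end{aligned}\tag{9}
$$

In the second line $W'$ acts on the primed copies. We used $W'^{\mathsf T}=W'^\dagger$ and $\langle\Phi|O\otimes O'|\Phi\rangle=d^{-1}\operatorname{Tr}[OO'^{\mathsf T}]$.

The terms in which all $2k$ times are equal give exactly $G_w(\Omega)$ and $F_w(\Omega)$. In any other term, the ring of $W$ has an edge joining two different times, because it is connected. We apply Lemma 2 to the two ends of that edge.

- In the first line they share exactly one subsystem $Y$. The amplitude is at most $\epsilon_\psi(T)$.
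- In the second line they share $Y$ and at most one primed subsystem. If they share only $Y$, both marginals are maximally mixed and the overlap is $1/d_Y$. In every case the amplitude is at most $\epsilon_U(T)$.

There are at most $(2T+1)^{2k}$ choices of times, and $|\lambda_{\bm{ab}}|\le1$. We now remove the coincident labels using Eq. (8), Lemma 1 and $w\le2T+1$. This gives the bounds on $M$ and $N$ in Eq. (3).

The same expansion for $[1]_w$ contains products of the traces $d^{-1}\operatorname{Tr}U^s=\langle\Phi|\Phi(s)\rangle$. Because $\varrho_{AA'}(0)$ is pure, for $0<|s|\le T$ we have

$$
|\langle\Phi|\Phi(s)\rangle|^2\le\operatorname{Tr}[\varrho_{AA'}(0)\varrho_{AA'}(s)]\le\epsilon_U(T)^2.
$$

The fraction of coincident tuples is at most $\binom{2k}{2}/d$. This completes Eq. (3).

For the converse, note that at $k=2$ the set $\mathcal W$ consists of the swaps of $A$ and of $B$. Consider the Fourier coefficient with $\bm a=\bm b=(a,b)$, where $a\neq b$. It vanishes for any function of $\Omega$ alone. In Eq. (9) it equals $\hat w_a^2\hat w_b^2\ge1/16$ times

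$$
\tfrac12\sum_{Y=A,B}\operatorname{Tr}[\rho_Y(a)\rho_Y(b)]\qquad\text{or}\qquad\tfrac12\sum_{E=AA',BB',AB',BA'}\operatorname{Tr}[\varrho_E(a)\varrho_E(b)].
$$

All summands are nonnegative. Removing coincident labels changes these two expressions by at most $24\eta$ and $12/d_{\min}$, respectively. The converse follows. ∎

To prove Eq. (4), use

$$
C^{(k)}(t)=\frac1{|\mathcal W|}\sum_{W,W'}\langle\Phi(t)^{\otimes k}|W\otimes W'|\Phi(t)^{\otimes k}\rangle .
$$

The terms with $W'=W$ give $\Gamma^{(k)}(t)$. If $W'\ne W$, then for some ket either the legs $A,A'$ or the legs $B,B'$ end on different bras. Lemma 2 then applies with $E=A$, $AB'$, $B$ or $BA'$. The corresponding overlap is $1/d_A$, $1/d_B$ or $\Gamma_\times(t)$.

## V. The limit of large subsystems

### A. Proof of Theorem 3

We need the following bound, which is proved in the Appendix.

**Lemma 3.** *Let $\mathcal U$ be generated in bounded time by a Hamiltonian with terms of bounded norm and range, and let $\psi$ be a product state. For every $\delta>0$ there is $c>0$, independent of the system size and of the set $Y$, such that in the state $\mathcal U\psi$*

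$$
\Pr\big(|Q_Y-\langle Q_Y\rangle|\ge\delta|Y|\big)\le2e^{-c|Y|}.
$$

Fix $a\ne b$ and $Y\in\{A,B\}$. Let $U_Y$ be generated by the terms supported in $Y$, and put $\widetilde Q=U_Y^aQ_YU_Y^{-a}$. This observable is supported in $Y$.

By the Lieb–Robinson bound [10], $\|U_Y^aq_xU_Y^{-a}-U^aq_xU^{-a}\|$ tends to zero, uniformly in the system size, as $x$ moves away from the cut. Since $|\partial|=o(|Y|)$,

$$
\|\widetilde Q-U^aQ_YU^{-a}\|=o(|Y|).
$$

Thus $\widetilde Q$ has mean $o(|Y|)$ in $\psi(a)$. By (R) with $s=b-a$, its mean in $\psi(b)$ is at least $\Delta|Y|$, for some $\Delta>0$ and large $V_{\min}$.

Let $\Pi$ be the spectral projector of $\widetilde Q$ onto $[0,\Delta|Y|/2]$. Apply Lemma 3 with $\mathcal U=U_Y^{-a}U^a$ and with $\mathcal U=U_Y^{-a}U^b$. It shows that $\operatorname{Tr}[\rho_Y(a)(1-\Pi)]$ and $\operatorname{Tr}[\rho_Y(b)\Pi]$ are both at most $2e^{-c|Y|}$.

For any two density matrices $\sigma,\sigma'$,

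$$
\sqrt{\operatorname{Tr}\sigma\sigma'}=\big\|\sqrt\sigma\,(1-\Pi+\Pi)\sqrt{\sigma'}\big\|_2\le\sqrt{\operatorname{Tr}\sigma(1-\Pi)}+\sqrt{\operatorname{Tr}\sigma'\Pi}.
$$

There are finitely many pairs $a,b$, so the bound on $\epsilon_\psi(T)$ follows. Applied to $\Phi$, the same argument controls $E=AA'$ and $E=BB'$.

It remains to treat $AB'$ and $BA'$. Expand $U^t$ in a Dyson series in the terms that cross the cut, and expand each such term in products of Pauli operators. This writes $U^t$ as a sum or integral of products $O_A\otimes O_B$, with total weight $\sum\|O_A\|\|O_B\|\le e^{C|t||\partial|}$.

Viewed as a matrix between $AB'$ and $A'B$, the vector $(O_A\otimes O_B)\Phi$ is $d^{-1/2}O_A\otimes O_B^{\mathsf T}$. Therefore

$$
\|\varrho_{AB'}(t)\|=\|\varrho_{BA'}(t)\|\le e^{2C|t||\partial|}/d .
$$

This bounds the remaining overlaps, and also $\Gamma_\times(t)$. ∎

### B. The ternary drive of Ref. [8]

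The chain simulated in Sec. V of Ref. [8] has $ZZ$ and $XX$ gates with angles $2/3$ and $1/2$. Its bulk single-site gate is $e^{-i\vartheta\,\hat n\cdot\bm\sigma}$, with $\hat n\propto(0.85,0,1.1)$ and $\vartheta=\sqrt{773}/30$.

Take $\psi$ polarized along $z$ or $x$, or the Néel state, or take $\Phi$. At time $s\ne0$, the bulk value of $\langle q_x\rangle$ has spatial period at most two. It is a Laurent polynomial with algebraic coefficients in $z_1=e^{i/6}$ and $z_2=e^{i\vartheta}$.

Setting $z_1=1$ removes the two-site gates and leaves $\sin^2(s\vartheta)\,(1-\langle\hat n\cdot\bm\sigma\rangle^2)$. So the polynomial is not identically zero. The algebraic numbers $i/6$ and $i\vartheta$ are linearly independent over $\mathbb Q$. By the Lindemann–Weierstrass theorem, $z_1$ and $z_2$ are algebraically independent.

Hence $\langle q_x\rangle>0$ and (R) holds. In particular, the first relation in Eq. (1) holds unconditionally for this model, for all $k$ and at every fixed resolution.

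### C. Proof of Theorem 4

Suppose first that $|a|>\ell$ or $|b|>\ell$. Then (B2) gives

$$
\operatorname{Tr}[\rho_Y(a)\rho_Y(b)]\le\sqrt{\mathbb P^{(2)}(a)\,\mathbb P^{(2)}(b)}\le e^{-\gamma\ell^D}.
$$

Now let $|a|,|b|\le\ell$ and $s=b-a$. Inside the cube contained in $Y$, take the concentric *inner cube* of half the side. Pack it with disjoint blocks of side $(r+2v)|s|$. The number of blocks is

$$
\lfloor2\ell/|s|\rfloor^D\ge(\ell/|s|)^D.
$$

Let $R_i$ be the central cube of side $r|s|$ in block $i$, and put $\Pi=\prod_i|\psi_{R_i}\rangle\langle\psi_{R_i}|$.

The projector $U^a\Pi U^{-a}$ is supported in $Y$ and fixes $\psi(a)$. Hence $\rho_Y(a)\le U^a\Pi U^{-a}$. The $|s|$-step light cones of the $R_i$ are disjoint, so (B1) gives

$$
\operatorname{Tr}[\rho_Y(a)\rho_Y(b)]\le\langle\psi(s)|\Pi|\psi(s)\rangle=\prod_i\langle\psi_{R_i}|\rho_{R_i}(s)|\psi_{R_i}\rangle\le e^{-\gamma\ell^D}.
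$$

The same two steps handle $\varrho_{AA'}$ and $\varrho_{BB'}$. The first step also handles $\varrho_{AB'}$ and $\varrho_{BA'}$ at late times.

For these last two marginals at $|a|\le\ell$, let $O$ be any unitary on the inner cube of $A$. The state $\Phi(a)$ is invariant under $O\otimes(U^{-a}OU^a)^*$, where the star denotes complex conjugation. The second factor acts on $A'$. Thus $\varrho_{AB'}(a)$ commutes with every such $O$, and

$$
\|\varrho_{AB'}(a)\|=\|\varrho_{BA'}(a)\|\le d_{\rm loc}^{-\ell^D}\le e^{-\gamma\ell^D}.
$$

This proves the bounds on $\epsilon_\psi$ and $\epsilon_U$.

For $T\le e^{\gamma\ell^D/(4k+2)}$, the errors in Eq. (3) are $O(1/T)$, apart from the term containing $\eta$. For the Fejér window, $1-\hat w_t^{2k}\le2k|t|/(T+1)$. The times $|t|\le\ell$ therefore contribute $O(\ell^2/T)$ to $F_w-F$ and $G_w-G$. Later times contribute $O(Te^{-\gamma\ell^D})$. This follows from (B2), Eq. (4) and the inequalities $\mathbb P^{(k)}\le\mathbb P^{(2)}$, $\Gamma^{(k)}\le\Gamma^{(2)}$. ∎

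## VI. An exactly solvable chain

We now prove Theorem 5. The algebraic structure is that of the known generators of cyclic mutually unbiased bases [11]. We use it to evaluate the overlaps in Theorem 2.

### A. Choice of the fields

Label Pauli strings by their $X$ and $Z$ parts $(u,v)\in\mathbb F_2^{2L}$. Conjugation by the circuit (5) acts as

$$
\Sigma(u,v)=(Ju+v,\,u),
$$

where $J$ is tridiagonal with diagonal $h$ and unit off-diagonal entries. We use the following theorem [12]: *every irreducible polynomial of degree $L$ over $\mathbb F_2$ is the characteristic polynomial of such a matrix $J$.*

Let $\mu\in\mathbb F_{d^2}$ have multiplicative order $d+1$, where $d=2^L$. It has degree $2L$ over $\mathbb F_2$, because $2$ has order $2L$ modulo $d+1$. The element $\mu+\mu^{-1}$ lies in $\mathbb F_d$, and $\mu$ is quadratic over the field it generates. Its minimal polynomial $\chi$ therefore has degree $L$.

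Call such polynomials $\chi$ *admissible*. With $\phi$ Euler's totient, their number is

$$
\frac{\phi(d+1)}{2L}\ge\frac{c\,2^L}{L\ln L}.
$$

Choose $J$ with admissible characteristic polynomial. The map $f\mapsto f(J)e_1$ identifies the field $\mathbb K=\mathbb F_2[x]/(\chi)$ with $\mathbb F_2^L$. Vectors supported in $A$ correspond to polynomials of degree less than $\ell$.

Now $\Sigma$ is a $2\times2$ matrix over $\mathbb K$, with eigenvalues $\mu^{\pm1}$. Since $\gcd(d+1,d-1)=1$, we have $\mu^s\in\mathbb K$ only if $d+1$ divides $s$. For all other $s$, the matrix $\Sigma^s$ preserves no $\mathbb K$-line and fixes no nonzero vector.

### B. Overlaps and the diagonal ensemble

The stabilizers of $\psi$ form the line $\{(0,v)\}$. Hence, for $a\not\equiv b\pmod{d+1}$, the stabilizer groups of $\psi(a)$ and $\psi(b)$ share only the identity, even up to signs. The same holds for $\Phi(a)$ and $\Phi(b)$.

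The two-time overlap on any region therefore equals the inverse dimension of that region. For $2T\le d$,

$$
\epsilon_\psi(T)^2=\epsilon_U(T)^2=2^{-\ell}. \tag{10}
$$

Up to a phase, $U^{d+1}$ is a Pauli string commuting with $U$. It is therefore a scalar. Moreover $|\operatorname{Tr}U^s|^2=1$ for $1\le s\le d$, since this quantity is a signed count of the Pauli strings fixed by $\Sigma^s$. The squared eigenvalue multiplicities thus sum to

$$
\frac1{d+1}\sum_{s=0}^d|\operatorname{Tr}U^s|^2=d,
$$

and the spectrum is nondegenerate.

It follows that $\bar\rho=(d+1)^{-1}\sum_{t=0}^d\rho(t)$. The overlaps just computed give $\operatorname{Tr}\bar\rho_Y^2\le2/d_Y$ for $Y=A,B,AB$. Hence $\eta\le2^{(1-\ell)/2}$.

### C. Entanglement up to exponentially long times

Define Fibonacci polynomials over $\mathbb F_2$ by $f_{-1}=0$, $f_0=1$ and $f_{t+1}=xf_t+f_{t-1}$. Consecutive ones are coprime, and $\deg f_t=t$. For $t\ge0$,

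$$
\Sigma^{t+1}(0,v)=(f_tv,\,f_{t-1}v),\qquad\Sigma^{-t}(0,v)=(f_{t-1}v,\,f_tv).
$$

The purity of a stabilizer state is $2^{-\ell}$ times the number of stabilizers supported in $A$. Thus

$$
\mathbb P^{(2)}(t+1)=\mathbb P^{(2)}(-t)=2^{-\ell}\,\#\{(u,v):\ \deg u,\deg v<\ell,\ \ \chi\mid f_{t-1}u+f_tv\}.
$$

For $t\le\ell$, the polynomial $f_{t-1}u+f_tv$ has degree less than $L$ and must vanish. The solutions are $(f_tg,f_{t-1}g)$ with $\deg g<\ell-t$, so the purity is $2^{-t}$.

For $t>\ell$, this polynomial is nonzero whenever $(u,v)\ne0$, by coprimality. It has at most $(t+\ell)/L$ irreducible factors of degree $L$. So the number of $\chi$ admitting a nonzero solution for some $\ell<t\le2^{\ell/4}$ is at most

$$
2^{\ell/4}\cdot4^\ell\cdot\frac{2^{\ell/4}+\ell}{L}=O\big(2^{5L/6}/L\big).
$$

For large $L$ this is smaller than the number of admissible polynomials. We choose an admissible $\chi$ outside this set. Then

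$$
\mathbb P^{(2)}(t+1)=\mathbb P^{(2)}(-t)=2^{-\min(t,\ell)},\qquad0\le t\le2^{\ell/4}. \tag{11}
$$

Stabilizer states have flat entanglement spectra, so $\mathbb P^{(k)}=(\mathbb P^{(2)})^{k-1}$ and $\Gamma^{(k)}=(\Gamma^{(2)})^{k-1}$.

The operator Schmidt rank $1/\Gamma^{(2)}(t)$ is even in $t$. It is at most $2^{|t|}$, because one CZ gate crosses the cut per period. It is at least the Schmidt rank of $\psi(-|t|)$. By Eq. (11), $\Gamma^{(2)}(t)=2^{-|t|}$ for $|t|\le\ell$, and $\Gamma^{(2)}(t)\le2^{-\ell}$ for $\ell<|t|\le2^{\ell/4}$.

Finally, the general inequality $\varrho_{AB'}\le d_A\,1_A\otimes\varrho_{B'}$ gives $\Gamma_\times\le d_A/d_B\le2^{-\ell}$.

Equations (4) and (11) now show that, for $|t|\le T$, the functions $C^{(k)}(t)$ and $\mathbb P^{(k)}(t)$ lie within $O(2^{-\ell/2})$ of the Fourier coefficients of the stated $F$ and $G$. These coefficients decay exponentially, so Fejér smoothing changes $F$ and $G$ by $O(1/T)$. By Eq. (10) and the bound on $\eta$, the errors in Eq. (3) are $O(T^{2k}2^{-\ell/2})=O(1/T)$. ∎

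## VII. Discussion

We have shown that the off-diagonal replica ansatz (1), at every Rényi index, is equivalent to near-orthogonality of subsystem states at different times. Its dependence on a single frequency comes from the ring structure of the matrix elements. Any mismatch of times around the ring is detected by one edge. Theorem 3 uses no chaos assumption, so this single-frequency dependence at fixed resolution does not by itself diagnose chaos.

Several statements are not proved here.

1. We control smooth-window averages in the all-distinct class, and the total weight of the other classes. We do not prove the diagonal ansatz of Ref. [8], or the Gaussian statistics of individual matrix elements observed there.
2. For generic chaotic circuits, (B1), (B2) and the exponential smallness of $\eta$ remain hypotheses. The unconditional example in Theorem 5 is a Clifford circuit.
3. Our windows can be exponentially narrow, but they remain much wider than the level spacing.
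4. Static Hamiltonians require a treatment of the nonuniform density of states, which we have not attempted.

## Appendix: Concentration after a finite-time evolution

We prove Lemma 3. Step 1 follows Kuwahara's operator-size argument [13]. Related concentration bounds for evolved product states appear in Refs. [13,14]. We include a proof in order to have volume-order decay at any fixed time, uniformly in the size of the surrounding system.

**Step 1: operator size.** Say that $O$ has *degree* $p$ if it is a linear combination of operators each supported on at most $p$ sites. Let $G$ be a sum of Hermitian terms with disjoint supports and norms at most $J$.

The function $e^{izG}Oe^{-izG}$ is an exponential sum with frequencies in $[-2Jp,2Jp]$. It is bounded by $\|O\|$ for real $z$. The Bernstein and Phragmén–Lindelöf inequalities [15] give

$$
\|[G,O]\|\le2Jp\|O\|,\qquad\|e^{izG}Oe^{-izG}\|\le e^{2Jp|\operatorname{Im}z|}\|O\|. \tag{A1}
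$$

The Hamiltonian is a sum of boundedly many such $G$. Hence $\|[H(y),O]\|\le gp\|O\|$ for a constant $g$. The commutator has degree at most $p+b$, where $b$ bounds the support size of a term.

Over a time $\tau$, the $j$th Dyson term of the evolved operator has norm at most

$$
\frac{(g\tau)^j}{j!}\,p(p+b)\cdots(p+(j-1)b)\,\|O\|.
$$

For $j\ge p$ this is at most $[eg\tau(1+b)]^j\|O\|$. Choose $\tau$ with $eg\tau(1+b)\le1/4$, and keep only the terms with $j<p$. This approximates the evolved operator within $e^{-p}\|O\|$ by an operator of degree $(1+b)p$.

We iterate over the bounded number of such time steps in $\mathcal U$. For $O=\mathcal Uq_y\mathcal U^\dagger$ and every $p\ge1$, we obtain an operator $O_p$ of degree $Kp$ with $\|O-O_p\|\le Ke^{-p}$. The constant $K$ is independent of $y$ and of the system size.

**Step 2: analyticity.** Write $O=O_1+\sum_{p\ge1}(O_{p+1}-O_p)$ and apply Eq. (A1) with $G=Q_Y$ and $J=1$. This bounds $\|e^{zQ_Y}Oe^{-zQ_Y}\|$ by a constant on the disc $|z|\le1/(4K)$. By the Schwarz lemma, on that disc

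$$
\|e^{zQ_Y}Oe^{-zQ_Y}-O\|\le C|z|. \tag{A2}
$$

**Step 3: exponential tilting.** For small real $\lambda$, define

$$
f(\lambda)=\ln\langle\mathcal U\psi|e^{\lambda Q_Y}|\mathcal U\psi\rangle,\qquad
\phi_\lambda=e^{-f(\lambda)/2}\,\mathcal U^\dagger e^{\lambda Q_Y/2}\,\mathcal U\psi .
$$

Since $q_y\psi=0$, the operator $e^{\lambda Q_Y/2}Oe^{-\lambda Q_Y/2}$ annihilates the unit vector $\mathcal U\phi_\lambda$. Equation (A2) therefore gives $\|q_y\phi_\lambda\|\le C|\lambda|$ for every site $y$. On any set of $n$ sites, the marginals of $\phi_\lambda$ and $\psi$ then differ by at most $2C\sqrt n\,|\lambda|$ in trace norm.

Next,

$$
f'(\lambda)=\sum_{x\in Y}\langle\phi_\lambda|\mathcal U^\dagger q_x\mathcal U|\phi_\lambda\rangle .
$$

By the Lieb–Robinson bound, each $\mathcal U^\dagger q_x\mathcal U$ lies within $\delta/8$ of an operator of norm at most one on $n=n(\delta)$ sites. Hence

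$$
|f'(\lambda)-f'(0)|\le\big(\delta/4+2C\sqrt n\,|\lambda|\big)|Y|\le\delta|Y|/2
$$

for $|\lambda|\le\lambda_1$, with $\lambda_1>0$ independent of $Y$ and of the system size. Since $f(0)=0$ and $f'(0)=\langle Q_Y\rangle$, Markov's inequality at $\lambda=\pm\lambda_1$ bounds each tail by $e^{-\lambda_1\delta|Y|/2}$. ∎
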